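\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rplus}{\mathbb{R}_{\ge 0}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Econd}[2]{\mathbb{E}\left[\left.#1\,\right|#2\right]}
\newcommand{\Ind}[1]{\mathbf{1}_{\left\{#1\right\}}}

\title{Strict local martingales with prescribed marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which families of probability measures are the one-dimensional marginals of a non-negative local martingale or, more generally, of a real local martingale that is bounded in $L^1$ on finite time intervals. The conditions are necessary and sufficient, require no smoothness, and the process can always be chosen Markov. This extends Kellerer's theorem to local martingales and describes all put price surfaces of local martingale models, bubbles included. A second construction removes the drift of a semimartingale by finitely many jumps without changing its marginals. It yields many pure-jump strict local martingales, and shows that without the $L^1$-bound every positive, jointly continuous family of densities on $[0,1]\times\R^d$ belongs to a local martingale.
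\end{abstract}

\maketitle

\section{Introduction}

A local martingale that fails to be a martingale is called strict. In mathematical finance a non-negative strict local martingale describes an asset with a price bubble: there is no arbitrage, and yet the expected future price lies below the current one (cf.~\cite{CH05}). Much work has gone into deciding whether a given local martingale is strict, see \cite{DS02,MU12} and recently \cite{BX26}, and into finding examples, especially with jumps. Keller-Ressel \cite{KR15} obtained pure-jump examples from self-exciting affine processes, Protter \cite{Pro15} obtained examples by shrinking a filtration, and Markov chains are used in \cite{MC26}. Behind the search for examples lies an inverse problem: \emph{which marginal distributions can a local martingale have?} Since marginals and put prices determine each other, this is also the question of which put price surfaces can be generated by a local martingale measure.

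For true martingales the answer is the theorem of Kellerer \cite{Kel72}. A family of integrable laws on $\R$ is the family of marginals of a martingale if and only if it increases in convex order, and the martingale can then be chosen Markov. See \cite{HPRY11,Low08,BHS16} for later developments and \cite{MY02,Hob16} for constructions with jumps. Kellerer's theorem also covers supermartingales, but this does not settle our question, because the resulting process may have a drift. For strict local martingales, Elworthy, Li and Yor \cite{ELY99} showed that the mean can be prescribed. The option prices of a given model are studied in \cite{MY06,Chy07,ET12,JK18}, and models calibrated to finitely many maturities in \cite{CHO16}. We are not aware of an earlier characterization of the possible families of marginals.

In this paper we give such a characterization for all non-negative local martingales (Theorem~\ref{thm:positive}) and for all $L^1$-bounded real ones (Theorem~\ref{thm:main}). Roughly speaking, the convex order may be violated by any locally finite amount, provided that this happens at times when the marginals have an unbounded tail on the appropriate side, and never through a jump in the weak topology. Section~\ref{sec:example} contains an explicit pure-jump example, and Section~\ref{sec:main} the characterization. In Section~\ref{sec:swap} we extend the mechanism of the example to a pathwise construction which works in any dimension. Throughout, processes are c\`adl\`ag, $S$ is called a local martingale if $S-S_0$ is one, and \emph{pure-jump} means that the continuous martingale part vanishes.

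\section{A pure-jump strict local martingale with exponential marginals}\label{sec:example}

Let $\pi(dx)=e^{-x}dx$ on $(0,\infty)$ and $j(x,y)=\frac12(e^{2(x\wedge y)}-1)$. Let $U$ be the minimal Markov jump process that starts with law $\pi$ and jumps from $x$ into $dy$ at rate
\[
j(x,y)\,\pi(dy)=\sinh(x\wedge y)\,e^{-(y-x)^+}dy .
\]
Here minimal means that the process is defined up to the first accumulation point $\zeta$ of its jump times. Thus $U$ jumps upwards at rate $\sinh x$ by a standard exponential amount, and downwards at rate $\cosh x-1$. As in \cite{KR15}, the jumps are self-exciting. Their mean effect per unit of time is
\begin{equation}\label{eq:drift}
\int(y-x)\,j(x,y)\,\pi(dy)=\sinh x-\int_0^x(x-y)\sinh y\,dy=x .
\end{equation}

\begin{theorem}\label{thm:example}
The process $U$ does not explode, and $S_t=e^{-t}U_t$ is a pure-jump strict local martingale. The law of $S_t$ is exponential with mean $e^{-t}$.
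\end{theorem}

We deduce this from a standard property of symmetric jump rates, stated in the generality needed in Section~\ref{sec:swap}.

\begin{lemma}\label{lem:sym}
Let $(E,\mathcal E,\pi)$ be a probability space and let $j_t(x,y)\ge0$ be jointly measurable and symmetric in $x,y\in E$. Set $r_t(x)=\int j_t(x,y)\pi(dy)$ and assume that, for $\pi$-a.e.~$x$, $R_t(x)=\int_0^tr_s(x)ds$ is finite for all $t$. Let $\xi$ be the minimal jump process with initial law $\pi$ and rates $j_t(x,y)\pi(dy)$. Then the expected number of its jumps is at most $\int_0^\infty\!\int r_t\,d\pi\,dt$. If $\zeta=\infty$ a.s., then $\xi_t$ has law $\pi$ for every $t$.
\end{lemma}

By \eqref{eq:drift}, the process $S$ stopped at the $n$-th jump of $U$ is a non-negative local martingale, and hence a supermartingale. The maximal inequality gives $\PP(\sup_{t<\zeta}S_t>K)\le1/K$. So the total jump rate $e^{U}-1$ is a.s.\ bounded on $[0,T]\cap[0,\zeta)$ for every $T$, which forces $\zeta=\infty$. Therefore $S$ is a local martingale of finite variation. By the lemma $U_t$ has law $\pi$, so $\E{S_t}=e^{-t}$ and $S$ is strict. This proves Theorem~\ref{thm:example}.

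\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Let $f^n_t$ be the $\pi$-density of the law of $\xi_t$ on the event that at most $n$ jumps occur up to time $t$. Then $f^0_t=e^{-R_t}$, and decomposing at the last jump gives
\[
f^{n+1}_t(y)=e^{-R_t(y)}+\int_0^te^{R_s(y)-R_t(y)}\int f^n_s(x)j_s(x,y)\,\pi(dx)\,ds .
\]
If $f^n\le1$, then by symmetry the inner integral is at most $r_s(y)$, and so $f^{n+1}\le1$. Hence the law of $\xi_t$ on $\{t<\zeta\}$ is dominated by $\pi$, and both claims follow.
\end{proof}

\begin{remark}
The marginals of $S$ are those of the decreasing process $e^{-t}U_0$. The jumps cancel its drift, but being reversible they leave no trace in the marginals.
\end{remark}

\section{The marginals of a local martingale}\label{sec:main}

Call a real local martingale $S$ \emph{$L^1$-bounded} if, for every $T<\infty$, the expectations $\E{|S_\tau|}$ are bounded over all stopping times $\tau\le T$. This class contains all martingales and all non-negative local martingales with integrable initial value, and it is closed under differences.

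Let $(\mu_t)_{t\ge0}$ be probability measures on $\R$ with finite means $m_t$, and write
\[
C_t(x)=\int(y-x)^+\mu_t(dy),\qquad P_t(x)=\int(x-y)^+\mu_t(dy)
\]
for the call and put prices. Given a function $\Lambda:\Rplus\to\R$ with $\Lambda_0=0$, we set $\Lambda^+=\Lambda$, $\Lambda^-=\Lambda+m-m_0$ and
\begin{equation}\label{eq:ell}
\ell_t(x)=C_t(x)-C_0(x)+\Lambda^+_t=P_t(x)-P_0(x)+\Lambda^-_t .
\end{equation}
Then $\ell_t(x)\to\Lambda^\pm_t$ as $x\to\pm\infty$. Increments in time are written $f_{s,t}=f_t-f_s$. Our first condition is
\begin{enumerate}
\item[(M1)] For every $x\in\R$ the function $t\mapsto\ell_t(x)$ is non-decreasing and right-continuous.
\end{enumerate}
Under (M1) the functions $\Lambda^\pm$ are non-decreasing. They are also right-continuous: in $\Lambda_r^+\le\ell_r(x)+C_0(x)$ let $r\downarrow t$ and then $x\to\infty$, and argue with puts for $\Lambda^-$. Hence $C_t(x)$ and $m_t$ are right-continuous, so that $t\mapsto\mu_t$ is right-continuous weakly and in first absolute moment. It is weakly continuous wherever $\Lambda$ and all $\ell(x)$, $x\in\mathbb Q$, are continuous, and thus outside a countable set. Let $d\Lambda^{\pm,c}$ be the non-atomic parts of the measures $d\Lambda^\pm$. The remaining conditions are
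\begin{enumerate}
\item[(M2)] For every $t>0$ we have $\ell_t(x)-\ell_{t-}(x)\to0$ as $|x|\to\infty$.
\item[(M3)] The support of $\mu_t$ is unbounded above for $d\Lambda^{+,c}$-a.e.\ $t$, and unbounded below for $d\Lambda^{-,c}$-a.e.\ $t$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For probability measures $(\mu_t)_{t\ge0}$ on $\R$ with finite means the following are equivalent:
\begin{enumerate}[(a)]
\item There is an $L^1$-bounded local martingale with marginals $(\mu_t)$.
\item There is an $L^1$-bounded local martingale with marginals $(\mu_t)$ which is a Markov process.
\item There is a function $\Lambda$ for which \textup{(M1)}, \textup{(M2)} and \textup{(M3)} hold.
\end{enumerate}
\end{theorem}

\begin{remark}
It suffices to test a single $\Lambda$, namely the total violation of monotonicity
\[
\Lambda^*_t=\sup_{0=t_0<\dots<t_k=t}\;\sum_{i=1}^k\sup_{x\in\R}\big(C_{t_{i-1}}(x)-C_{t_i}(x)\big).
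\]
Indeed, if $\Lambda$ satisfies (M1), then $\sup_x(C_s(x)-C_t(x))\le\Lambda^*_{s,t}\le\Lambda_{s,t}$, so (M1)--(M3) pass from $\Lambda$ to $\Lambda^*$. Kellerer's theorem for right-continuous families is the case $\Lambda^+=\Lambda^-=0$.
\end{remark}

\begin{remark}
Two ingredients of the proof are known. That call prices of a strict local martingale satisfy Tanaka's identity only after a correction, here $\Lambda$, goes back to \cite{ELY99,MY06,Chy07}. That the Markov property survives limits of Lipschitz transition kernels is Kellerer's idea, and its use with diffusion-like approximations follows Lowther \cite{Low08}. The main new point is to show that the drift of the approximations disappears in the limit.
\end{remark}

\begin{proof}
Clearly (b) implies (a). We first show that \emph{(a) implies (c)}. Let $S$ be as in (a). By the Tanaka--Meyer formula \cite[Thms.~IV.68, IV.69]{Pro05},
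\[
(S_t-x)^+=(S_0-x)^++\int_0^t\Ind{S_{s-}>x}\,dS_s+V^x_t ,
\]
where $V^x$ is increasing, $0\le\Delta V^x\le|\Delta S|$, and $dV^x$ is carried by the times $t$ at which $x$ lies in the closed interval between $S_{t-}$ and $S_t$. Choose stopping times $\tau_n\uparrow\infty$ such that $S^{\tau_n}$ is a martingale with integrable supremum \cite[Thm.~IV.51]{Pro05}. Then the stopped stochastic integrals are martingales, and
\[
\E{V^x_{t\wedge\tau_n}}=\E{(S_{t\wedge\tau_n}-x)^+}-C_0(x).
\]
The right side is bounded in $n$, so $V^x_t$ is integrable. We subtract the same identity for $x=0$ and use that $(y-x)^+-y^+$ is bounded in $y$. Letting $n\to\infty$ yields
\begin{equation}\label{eq:EV}
\E{V^x_t}=\ell_t(x)\qquad\text{with}\qquad\Lambda_t:=\E{V^0_t}-C_t(0)+C_0(0).
\end{equation}
This gives (M1). Moreover $\ell_t(x)-\ell_{t-}(x)=\E{\Delta V^x_t}$. The variable $|\Delta S_t|$ is integrable by Fatou's lemma, and $\Delta V^x_t=0$ once $|x|>|S_{t-}|\vee|S_t|$. So (M2) follows by dominated convergence.

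For (M3), fix $K\in\mathbb N$ and consider the Borel set $F=\{t:C_t(K)=0\}$. Let $F'$ consist of those $t\in F$ which are limit points of $F$ from both sides, so that $F\setminus F'$ is countable. Almost surely $S\le K$ on a fixed countable dense subset of $F$, and hence $S_{t-}\vee S_t\le K$ for all $t\in F'$. By \eqref{eq:EV} the measure $d\ell(K+1)$ does not charge $F'$. Now
\[
h_t:=C_t(K+1)=\ell_t(K+1)+C_0(K+1)-\Lambda^+_t
\]
is a c\`adl\`ag function of finite variation which vanishes on $F$. For any such function the non-atomic part $dh^c$ vanishes on $\{h=0\}$. To see this, apply the chain rule to $\varepsilon\arctan(h/\varepsilon)$ on an interval $(s,t]$ and let $\varepsilon\to0$; by dominated convergence only $\int_{(s,t]}\Ind{h=0}dh^c=0$ remains. It follows that $d\Lambda^{+,c}$ does not charge $F$. Taking the union over $K$ proves the first half of (M3). The second half follows in the same way from the puts.

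We turn to the implication \emph{from (c) to (b)}. Let $D_k=\{i2^{-k}:i=0,1,\dots\}$ and $D=\bigcup_kD_k$. For $K\in\mathbb N$ and $s<t$ define
\begin{equation}\label{eq:beta}
\begin{aligned}
\eta^\pm_K(s,t)&=\inf_{s\le r\le t}\mu_r\big(\{x:\pm x\ge K+1\}\big),\\
\beta^\pm_K(s,t)&=\min\left\{\inf_{L\in\mathbb N,\,L\ge K}\ell_{s,t}(\pm L),\;\frac{\ell_{s,t}(\pm K)\,\Lambda^\pm_{s,t}}{\eta^\pm_K(s,t)}\right\},
\end{aligned}
\end{equation}
where the fraction is $+\infty$ if its denominator vanishes. These numbers will bound the drift inside $(-K,K)$. We claim that for all $K,T\in\mathbb N$
\begin{equation}\label{eq:sum}
\lim_{k\to\infty}\sum_{r\in D_k\cap[0,T)}\beta^\pm_K(r,r+2^{-k})=0 .
\end{equation}
By symmetry we consider the sign $+$. Letting $L\to\infty$ shows $\beta_K^+(s,t)\le\Lambda^+_{s,t}$. So the sum equals $\int_{(0,T]}f_k\,d\Lambda^+$, where $f_k(u)=\beta^+_K(s,t)/\Lambda^+_{s,t}\in[0,1]$ for the interval $(s,t]$ of the $k$-th partition containing $u$, and $0/0=0$. If $u$ is an atom of $d\Lambda^+$, then for every integer $L\ge K$
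\[
\limsup_{k\to\infty}f_k(u)\le\frac{\ell_u(L)-\ell_{u-}(L)}{\Lambda^+_u-\Lambda^+_{u-}},
\]
and (M2) gives $f_k(u)\to0$. For $d\Lambda^{+,c}$-a.e.\ $u$, both $\ell(K)$ and $\mu$ are continuous at $u$, and $\mu_u((K+1,\infty))>0$ by (M3). Then $\eta^+_K(s,t)$ stays bounded away from zero as $k\to\infty$, while $\ell_{s,t}(K)\to0$, so again $f_k(u)\to0$. Dominated convergence proves \eqref{eq:sum}.

Let $X^n$ be the Markov chains of Lemma~\ref{lem:chain}. By part (i) of that lemma, a subsequence of $(X^n_t)_{t\in D}$ converges in law in $\R^D$ to a process $(S_t)_{t\in D}$ with marginals $\mu_t$, and each coordinate is uniformly integrable. Set $\F^0_s=\sigma(S_r:r\in D,r\le s)$, and for $s<t$ in $D$ put $\delta(s,t)=\Econd{S_t-S_s}{\F^0_s}$. Let $H$ be a continuous function of finitely many coordinates up to time $s$, with $|H|\le1$. In the notation of the lemma,
\[
\big|\E{H(X^n)\,X^n_{s,t}}\big|\le\E{|H(X^n)|\,(A^{n,+}_{s,t}+A^{n,-}_{s,t})}.
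\]
We pass to the limit, using part (iii) for general $H$ and part (iv) for those $H$ which vanish when the coordinate at time $s$ is outside $(-K,K)$. Taking the supremum over $H$ gives
\begin{align}
\E{|\delta(s,t)|}&\le\Lambda^+_{s,t}+\Lambda^-_{s,t},\label{eq:qm}\\
\E{|\delta(s,t)|\Ind{|S_s|<K}}&\le\beta^+_K(s,t)+\beta^-_K(s,t).\label{eq:inner}
\end{align}

Next we extend $S$ to all times. By \eqref{eq:qm} it is a quasimartingale, and we use Rao's decomposition \cite{Rao69}. For $T\in\mathbb N$ and $s\in D\cap[0,T]$ set
\[
Y^\pm_s=\lim_{k\to\infty}\mathbb E\Big[S_T^\pm+\sum_{r\in D_k\cap[s,T)}\delta(r,r+2^{-k})^\mp\,\Big|\,\F^0_s\Big].
\]
These sequences increase by Jensen's inequality and are bounded in $L^1$ by \eqref{eq:qm}. Hence $Y^\pm$ are non-negative supermartingales, and $S=Y^+-Y^-$. In particular $S$ a.s.\ has right and left limits along $D$. The right limit $S_{t+}$ has law $\mu_t$ and is attained in $L^1$, because $\mu$ is right-continuous weakly and in first absolute moment. For $t\in D$, \eqref{eq:qm} gives $\Econd{S_{t+}}{\F^0_t}=S_t$. As both variables have the same law, equality holds in Jensen's inequality for $\sqrt{1+x^2}$, and so $S_{t+}=S_t$ a.s. From now on $S$ denotes the c\`adl\`ag process $(S_{t+})_{t\ge0}$, with its usual augmented filtration $(\F_t)$. For stopping times $\tau\le T-1$, approximation from the right and Fatou's lemma give $\E{|S_\tau|}\le\E{Y^+_0+Y^-_0}$, which is the required $L^1$-bound.

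To prove the Markov property, let $f$ be $1$-Lipschitz with $|f|\le1$, and let $s<t$ be in $D$. By part (ii) of the lemma, the conditional expectation of $f(X^n_t)$ given the past at time $s$ is $g_n(X^n_s)$ for some $1$-Lipschitz function $g_n:\R\to[-1,1]$. A subsequence of $(g_n)$ converges locally uniformly to a function $g$ of the same kind, and passing to the limit gives $\Econd{f(S_t)}{\F^0_s}=g(S_s)$. For arbitrary $s<t$, approximate both times strictly from the right by elements of $D$ and extract a locally uniform limit once more. This gives $\Econd{f(S_t)}{\F_s}=g(S_s)$ for some $g$, so $S$ is Markov.

It remains to show that $S$ is a local martingale. Let
\[
\tau=\inf\{t\ge0:|S_t|>K-1\},\qquad\tau_k=\inf\{t\in D_k:|S_t|>K-1\},
\]
so that $\tau_k\downarrow\tau$ by right-continuity. Take $s<t\le T$ in $D$ and $B\in\F^0_s$. For large $k$, by \eqref{eq:inner},
\begin{align*}
\big|\E{\mathbf 1_B(S_{t\wedge\tau_k}-S_{s\wedge\tau_k})}\big|
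&=\Big|\sum_{r\in D_k\cap[s,t)}\E{\mathbf 1_B\Ind{\tau_k>r}\,\delta(r,r+2^{-k})}\Big|\\
&\le\sum_{r\in D_k\cap[0,T)}(\beta^+_K+\beta^-_K)(r,r+2^{-k}),
\end{align*}
which tends to zero by \eqref{eq:sum}. The sequences $(Y^\pm_{t\wedge\tau_k})_k$ are reversed supermartingales with bounded expectations, and are therefore uniformly integrable \cite[Thm.~II.2.3]{RY99}. Thus $S_{t\wedge\tau_k}\to S_{t\wedge\tau}$ in $L^1$, and likewise at time $s$. We conclude that $S^\tau$ is a martingale on $D$, and by right-continuity an $(\F_t)$-martingale. Since $\tau\to\infty$ as $K\to\infty$, the proof is complete.
\end{proof}

For price processes the function $\Lambda$ is determined by the means, and the conditions simplify.

\begin{theorem}\label{thm:positive}
Let $(\mu_t)_{t\ge0}$ be probability measures on $\Rplus$ with finite means $m_t$. They are the marginals of a non-negative local martingale if and only if the following hold:
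\begin{enumerate}
\item[(P1)] For every $x$, the put price $P_t(x)$ is non-decreasing and right-continuous in $t$.
\item[(P2)] For every $t>0$, the weak limit $\mu_{t-}=\lim_{s\uparrow t}\mu_s$ has mean $m_t$.
\item[(P3)] The support of $\mu_t$ is unbounded for a.e.\ $t$ with respect to the non-atomic part of the measure $-dm$.
\end{enumerate}
The local martingale can then be chosen Markov. It is strict if and only if $m$ is not constant.
\end{theorem}

\begin{remark}
Condition (P1) alone characterizes the marginals of c\`adl\`ag supermartingales. Thus, among weakly continuous families with unbounded supports, non-negative local martingales and non-negative supermartingales have exactly the same marginals.
\end{remark}

\begin{proof}
Take $\Lambda=m_0-m$, so that $\Lambda^-=0$ and $\ell_t=P_t-P_0$. Then (M1) is (P1) and (M3) is (P3). Under (P1) the means are non-increasing, so the family is tight, and $\mu_{t-}$ exists because the put prices are monotone. The jump $\ell_t(x)-\ell_{t-}(x)$ vanishes for $x\le0$, and tends to $\int y\,\mu_{t-}(dy)-m_t$ as $x\to\infty$. So (M2) is (P2). Sufficiency now follows from Theorem~\ref{thm:main}; the resulting process is non-negative by right-continuity.

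Conversely, a non-negative local martingale with these marginals is a supermartingale, hence $L^1$-bounded. It has $V^x=0$ for $x<0$. So the function $\Lambda$ in \eqref{eq:EV}, which satisfies (M1)--(M3), has $\Lambda^-=0$ and equals $m_0-m$. Finally, a supermartingale is a martingale exactly when its mean is constant.
\end{proof}

Neither (P2) nor (P3) is redundant. The family $\delta_{e^{-t}}$ violates only (P3). The exponential laws with mean $1$ for $t<1$ and mean $1/2$ for $t\ge1$ violate only (P2). On the other hand, the family given by $t\delta_0+(1-t)\delta_{1/(1-t)}$ for $t<1$ and by $\delta_0$ afterwards satisfies all three conditions, although its mean drops and every support is bounded. On the real line, Theorem~\ref{thm:main} with $\Lambda=0$ gives a Markov local martingale with the marginals $N(t,t)$ of a Brownian motion with drift.

\section{Alternative construction by exchanging paths}\label{sec:swap}

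The process of Theorem~\ref{thm:main} is obtained by compactness, and it need not be pure-jump. We now give a pathwise construction, starting from any semimartingale with the desired marginals and an absolutely continuous drift. As in Section~\ref{sec:example}, the drift is cancelled by reversible jumps. Exchanging particles without changing the marginals has been used before to construct fake Brownian motions, see \cite{BLPS24}. The mimicking theorems of \cite{Gyo86,BS13} also preserve marginals, but they retain the conditional mean of the drift.

Let $(\Omega,\F,(\F_t),\PP)$ be a filtered probability space carrying an $\R^d$-valued process
\[
Z_t=Z_0+M_t+\int_0^ta_s\,ds ,
\]
where $M$ is a local martingale with $M_0=0$, and $a$ is progressive with locally integrable paths. Let $\mu_t$ be the law of $Z_t$.

\begin{theorem}\label{thm:swap}
Assume one of the following:
\begin{enumerate}[(i)]
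\item The support of $\mu_t$ is $\R^d$ for a.e.\ $t$.
\item We have $d=1$ and $a\le0$, and the support of $\mu_t$ is unbounded above for a.e.\ $t$.
\end{enumerate}
Then for every $\varepsilon>0$ there is a local martingale $S$ with marginals $(\mu_t)$ which, with probability at least $1-\varepsilon$, coincides at all times with a copy of $Z$. Almost every path of $S$ consists of finitely many pieces of paths of $Z$. If $M$ is pure-jump, then so is $S$.
\end{theorem}

\begin{remark}
Case (ii) applies to $Z_t=e^{-qt}N_t$, where $q>0$ and $N$ is any non-negative pure-jump martingale whose marginals are unbounded for $t>0$, for instance an exponential L\'evy martingale without Gaussian part and with upward jumps. Each such $N$ gives a pure-jump strict local martingale whose put prices are those of $Z$.
\end{remark}

\begin{proof}
We write $Z_t$ and $Z'_t$ for $Z_t(\omega)$ and $Z_t(\omega')$, and $\|\cdot\|$ for the $L^1$-norm with respect to $dt\otimes\PP$ or $dt\otimes\PP\otimes\PP$. Identities between functions of $(t,\omega)$ are meant $dt\otimes\PP$-a.e. We first construct a symmetric progressive function $j_t(\omega,\omega')\ge0$ such that $\|j\|\le\varepsilon$,
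\begin{equation}\label{eq:cancel}
\int j_t(\omega,\omega')(Z'_t-Z_t)\,\PP(d\omega')=-a_t(\omega),
\end{equation}
and $\Psi_t(\omega):=\int j_t(\omega,\omega')|Z'_t-Z_t|\,\PP(d\omega')$ is a.s.\ locally integrable in $t$.

The basic step is as follows. Let $\rho(t)\ge1$ be measurable, and let $b$ be progressive with $\|b\|<\infty$ and $b_t=0$ on $\{|Z_t|>\rho(t)\}$. In case (ii) assume also $b\le0$. We claim that there are a finite measurable $\rho'(t)$ and a progressive $k_t(\omega,\omega')\ge0$, vanishing unless $2\rho(t)\le|Z'_t|\le\rho'(t)$, with
\begin{equation}\label{eq:step}
\begin{gathered}
\int k_t\,(Z'_t-Z_t)\,\PP(d\omega')=-b_t,\\
\int k_t\,\PP(d\omega')\le\frac{|b_t|}{\rho(t)},\qquad\int k_t\,|Z'_t-Z_t|\,\PP(d\omega')\le\kappa|b_t|,
\end{gathered}
\end{equation}
where $\kappa\ge2$ depends only on $d$. We put $k_t=0$ where $b_t=0$, and also at the exceptional times in (i) or (ii).

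In case (i), fix $w_0,\dots,w_d\in\R^d$ with $|w_i|\ge3$ such that the simplex spanned by $y_0,\dots,y_d$ contains the closed ball of radius $2$ around the origin whenever $|y_i-w_i|\le1$ for all $i$. Set $\kappa=\max_i|w_i|+2$ and $\rho'=\kappa\rho$. Let $B_i$ be the open ball with centre $\rho(t)w_i$ and radius $\rho(t)$. Let $\lambda_i\ge0$ be the barycentric coordinates of $Z_t-\rho(t)b_t/|b_t|$ with respect to the points $\Econd{Z_t}{Z_t\in B_i}$. Then
\[
k_t(\omega,\omega')=\frac{|b_t|}{\rho(t)}\sum_{i=0}^d\lambda_i\,\frac{\mathbf 1_{B_i}(Z'_t)}{\mu_t(B_i)}
\]
satisfies \eqref{eq:step}. In case (ii), let $\kappa=2$ and let $\rho'(t)$ be the least integer for which $B=[2\rho(t),\rho'(t)]$ has $\mu_t(B)>0$. With $y=\Econd{Z_t}{Z_t\in B}$ we take
\[
k_t(\omega,\omega')=\frac{|b_t|}{y-Z_t}\,\frac{\mathbf 1_B(Z'_t)}{\mu_t(B)} .
\]

The reversed jumps, with rates $k_t(\omega',\omega)$, create a new drift farther out. We remove it by iterating the step. Let $n_t=\lceil\max(1,t,|Z_t|,|a_t|)\rceil$, so that $\|a\Ind{n_t=n}\|\le n^2$. Start from a constant $\rho_1\ge1$ and $b^1=a\Ind{n_t=1}$. Given $(b^n,\rho_n)$, let $k^n$ and $\rho_n'$ be supplied by the basic step, and define
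\begin{gather*}
c^n_t(\omega)=\int k^n_t(\omega',\omega)(Z'_t-Z_t)\,\PP(d\omega'),\\
b^{n+1}=a\Ind{n_t=n+1}+c^n,\qquad\rho_{n+1}=\rho'_n\vee4\kappa\rho_n .
\end{gather*}
Let $\bar c^n$ be defined like $c^n$, with $|Z_t'-Z_t|$ in place of $Z'_t-Z_t$. Then $|c^n|\le\bar c^n$ and $\|\bar c^n\|\le\kappa\|b^n\|$, and $\bar c^n_t$ vanishes unless $2\rho_n(t)\le|Z_t|\le\rho'_n(t)$. In case (ii) we have $c^n\le0$. Since $\rho_n\ge\rho_1(4\kappa)^{n-1}\ge n$, the basic step applies at every stage. From $\|b^{n+1}\|\le(n+1)^2+\kappa\|b^n\|$ we get $\|b^n\|\le(2\kappa)^n$ by induction, and so $\|k^n\|\le4\kappa2^{-n}/\rho_1$. Hence
\[
j_t(\omega,\omega')=\sum_{n\ge1}\big(k^n_t(\omega,\omega')+k^n_t(\omega',\omega)\big)
\]
satisfies $\|j\|\le8\kappa/\rho_1\le\varepsilon$ for large $\rho_1$. We have $\Psi\le\kappa|a|+(\kappa+1)\sum_n\bar c^n$. A path of $Z$ is bounded on each $[0,T]$, so only finitely many $\bar c^n$ are non-zero along it, and $\Psi$ is locally integrable. Finally $\sum_n(c^n-b^n)=-a$ by telescoping, which is \eqref{eq:cancel}.

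We now construct $S$. On a new probability space, let $(t_i,u_i)_{i\ge1}$ be the points of a unit Poisson process on $\Rplus^2$. Let $\omega_0,\omega_1,\dots$ be independent with law $\PP$, and independent of these points. Start with $\xi_0=\omega_0$, and switch to $\omega_i$ at time $t_i$ if $u_i<j_{t_i}(\xi_{t_i-},\omega_i)$. This is the $\Omega$-valued jump process of Lemma~\ref{lem:sym} with $\pi=\PP$; we use the notation $r_t$ from there. The expected number of switches is at most $\varepsilon$. So there is no explosion, and each $\xi_t$ has law $\PP$. Therefore
\[
S_t:=Z_t(\xi_t)
\]
has law $\mu_t$, and $S=Z(\omega_0)$ with probability at least $1-\varepsilon$.

Let $i(t)$ be the index of the path in use at time $t$. Then $S-S_0=I+J$, where
\begin{align*}
I_t&=\sum_{i\ge0}\int_0^t\Ind{i(s-)=i}\,dM_s(\omega_i),\\
J_t&=\sum_{s\le t}\big(Z_s(\xi_s)-Z_s(\xi_{s-})\big)+\int_0^ta_s(\xi_s)\,ds .
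\end{align*}
Consider two filtrations, both taken with their usual augmentations. The first, $\mathcal H_t$, contains all points $(t_i,u_i)$ and the $\F_t$-information on every $\omega_i$. The second, $\mathcal K_t$, is generated by $\omega_0$ and the marked Poisson process restricted to times up to $t$. Since $j$ is progressive, $S$, $I$ and $J$ are adapted to both. By independence each $M(\omega_i)$ is an $\mathcal H$-local martingale. As only finitely many indices are used, so is $I$. By \eqref{eq:cancel}, $J$ is a compensated Poisson integral in $\mathcal K$.

Choose $(\F_t)$-stopping times $\theta_p\uparrow\infty$ such that $M^*_p=\sup_t|M_{t\wedge\theta_p}|$ is integrable and $\int_0^{\theta_p}(r_s+\Psi_s)\,ds\le p$. The times $\sigma_p=\inf\{t:t\ge\theta_p(\xi_t)\}$ are stopping times for both filtrations, and they increase to infinity. Since $\xi_s$ has law $\PP$, we have $\E{\int_0^{\sigma_p}\Psi_s(\xi_s)ds}\le p$, so $J^{\sigma_p}$ is a $\mathcal K$-martingale. A piece of path $\omega'$ entered at time $t$ contributes at most $2M^*_p(\omega')\Ind{t<\theta_p(\omega')}$ to $\sup|I^{\sigma_p}|$. By the symmetry of $j$, the switches $(t,\omega')$ have intensity measure $r_t(\omega')\,dt\,\PP(d\omega')$. Counting also the initial piece, we obtain
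\[
\E{\sup_t|I_{t\wedge\sigma_p}|}\le2(1+p)\,\E{M^*_p}<\infty ,
\]
so $I^{\sigma_p}$ is an $\mathcal H$-martingale. Both stopped processes are adapted to $\mathcal H_t\cap\mathcal K_t$, and are therefore martingales in this filtration. Hence $S$ is a local martingale. If $M$ is pure-jump, the quadratic variation of $S$ has no continuous part, and so $S$ is pure-jump.
\end{proof}

As an application we show that, once the $L^1$-bound is dropped, no trace of the convex order remains for families with positive continuous densities.

\begin{theorem}\label{thm:free}
Let $(t,x)\mapsto p_t(x)$ be continuous and strictly positive on $[0,1]\times\R^d$, with $\int p_t(x)dx=1$ for all $t$. Then there is a local martingale $(S_t)_{t\in[0,1]}$ such that $S_t$ has density $p_t$ for every $t$. It can be chosen to have finitely many jumps and to be constant between them.
\end{theorem}

\begin{proof}
We first write $p=\frac12q+\frac12p'$, where $p'$ satisfies the same assumptions as $p$ and $q_t=\sum_{k=1}^Nw_k(t)\phi_k$. Here the $\phi_k$ are continuous probability densities with compact support, and $w$ is a $C^1$ path of strictly positive probability vectors.

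By Dini's theorem there is a ball $B$ with $\int_Bp_t\ge0.9$ for all $t$. Choose non-zero continuous functions $\chi_1,\dots,\chi_N\ge0$ with compact support such that $\mathbf 1_B\le\sum_k\chi_k\le1$. We take the supports so small that $p_t(x)\le1.1\,p_t(x')$ for all $t$ whenever $x$ and $x'$ lie in the same support. Set
\[
\phi_k=\frac{\chi_k}{\int\chi_k},\qquad\tilde w_k(t)=\frac{\int\chi_kp_t}{\sum_l\int\chi_lp_t}.
\]
Then $\sum_k\tilde w_k(t)\phi_k\le\frac{11}9p_t$. Mollifying $\tilde w$ in time gives $w$ as required with $w_k\le1.1\,\tilde w_k$. So $q<2p$, and we may take $p'=2p-q$.

Iterating this, we obtain $p_t=\sum_{n\ge1}2^{-n}q^n_t$ as measures, with each $q^n$ of the above form. At time zero, choose $n$ with probability $2^{-n}$, and then independent points $x_k$ with the densities $\phi_k$ belonging to $q^n$. Independently of the points, run a Markov chain $k(t)$ that starts with law $w(0)$ and jumps from $k$ to $l$ at rate $\dot w_k^-\dot w_l^+/(w_k\sum_i\dot w_i^+)$, where $0/0=0$. These rates are bounded, and the forward equation shows that $k(t)$ has law $w(t)$. Thus $Z_t=x_{k(t)}$ has density $p_t$. It is piecewise constant, and given $n$ it has bounded jumps and bounded jump rates. Stopped at time $1$, it satisfies the assumptions of Theorem~\ref{thm:swap}(i), which gives the result.
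\end{proof}

\begin{remark}
Two cases are not characterized here: real local martingales that are not $L^1$-bounded and have marginals less regular than in Theorem~\ref{thm:free}, and local martingales confined to $\Rplus^d$ with $d\ge2$.
\end{remark}

\appendix

\section{A birth-and-death approximation}

The chains below solve a discrete form of Dupire's equation \cite{Dup94}, with $\ell$ in place of the call prices and with reflection at the ends of the grid. We use the notation of Section~\ref{sec:main}.

\begin{lemma}\label{lem:chain}
Assume \textup{(M1)}. For $n\ge2$ there are real Markov chains $X^n$ with finitely many states, and increasing adapted processes $A^{n,\pm}$, such that $X^n+A^{n,+}-A^{n,-}$ is a martingale and the following hold for all $s<t$ in $D$ and $K\in\mathbb N$:
\begin{enumerate}[(i)]
\item The law of $X^n_s$ converges to $\mu_s$, weakly and in first absolute moment.
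\item The transition operators of $X^n$ map $1$-Lipschitz functions to $1$-Lipschitz functions.
\item $\lim_n\E{A^{n,\pm}_{s,t}}=\Lambda^\pm_{s,t}$.
\item $\limsup_n\E{A^{n,\pm}_{s,t}\Ind{|X^n_s|\le K}}\le\beta^\pm_K(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=1/n$, $\varepsilon=n^{-2}$ and $G=h\mathbb Z\cap[-n,n]$. For $t\in D_n$, move the mass of $\mu_t$ outside $[-n,n]$ to the nearest endpoint. Then split the mass at each point between the two adjacent points of $G$, preserving its mean. The resulting law $\hat\mu_t$ is given by
\begin{gather*}
h\hat\mu_t(x)=C_t(x-h)-2C_t(x)+C_t(x+h)\qquad(|x|<n),\\
h\hat\mu_t(n)=C_t(n-h)-C_t(n),\qquad h\hat\mu_t(-n)=h+C_t(-n+h)-C_t(-n).
\end{gather*}
Let $p_t=(1-\varepsilon)\hat\mu_t+\varepsilon\,\mathrm{Unif}(G)$. Interpolate $p_t$ and $\ell_t$ linearly between the times in $D_n$, and write $\dot p$ and $\dot\ell\ge0$ for the time derivatives of the interpolations. By \eqref{eq:ell},
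\[
\dot p_t(x)=\frac{1-\varepsilon}h\sum_{y\sim x}\big(\dot\ell_t(y)-\dot\ell_t(x)\big),
\]
where $y$ runs over the neighbours of $x$ in $G$. This is the forward equation of the chain $X=X^n$ that jumps from $x$ to each neighbour at rate
\[
\lambda_t(x)=\frac{(1-\varepsilon)\,\dot\ell_t(x)}{h\,p_t(x)} .
\]
These rates are bounded on finite time intervals. Hence, started with law $p_0$, the chain has marginals $p_t$. This gives (i).

For $x\in G$ put $A^{(x)}_t=h\int_0^t\lambda_r(x)\Ind{X_r=x}dr$, and let $A^{n,\pm}=A^{(\pm n)}$. For $s<t$ in $D_n$,
\begin{equation}\label{eq:EA}
\E{A^{(x)}_{s,t}}=(1-\varepsilon)\,\ell_{s,t}(x),
\end{equation}
which gives (iii). Applying the generator shows that the processes
\begin{equation}\label{eq:marts}
X+A^{n,+}-A^{n,-}\qquad\text{and}\qquad(X-L)^+-A^{(L)}+A^{n,+}\quad(L\in\mathbb Z,\ |L|<n)
\end{equation}
are martingales.

Start two copies $X\le X'$ at time $r$. Run them independently until they meet, and together afterwards. Independent copies a.s.\ do not jump simultaneously, so the order is preserved. Consequently $A^{n,+}$ grows at least as fast for $X'$ as for $X$, and $A^{n,-}$ at most as fast. By \eqref{eq:marts}, $X'-X$ is a non-negative supermartingale, which proves (ii). The coupling also shows that
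\[
u(r,x):=\Econd{A^{n,+}_{r,t}}{X_r=x}
\]
is non-decreasing in $x$.

By symmetry it suffices to prove (iv) for the sign $+$. Take $n$ so large that $s,t\in D_n$ and $n>K+1$, and let $B=\{X_s\le K\}$. For an integer $L$ with $K\le L<n$ we have $(X_s-L)^+=0$ on $B$. So \eqref{eq:marts} and \eqref{eq:EA} give
\begin{equation}\label{eq:first}
\E{A^{n,+}_{s,t}\mathbf 1_B}\le\E{A^{(L)}_{s,t}\mathbf 1_B}\le\ell_{s,t}(L).
\end{equation}
This yields the first bound in \eqref{eq:beta}.

For the second bound we may assume $\eta:=\eta^+_K(s,t)>0$. Let $\sigma=\inf\{r\ge s:X_r=K+1\}$. On $B$ the process $A^{n,+}$ is constant on $[s,\sigma]$. Stopping the second martingale in \eqref{eq:marts}, with $L=K$, at $\sigma\wedge t$ gives
\[
\PP(B\cap\{\sigma\le t\})\le\E{(X_{\sigma\wedge t}-K)^+\mathbf 1_B}\le\ell_{s,t}(K).
\]
For $r\in[s,t]$ we have $p_r([K+1,\infty))\ge(1-\varepsilon)\eta$. The monotonicity of $u$ and \eqref{eq:EA} therefore imply
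\[
(1-\varepsilon)\,\eta\,u(r,K+1)\le\sum_{x\in G}u(r,x)p_r(x)=\E{A^{n,+}_{r,t}}\le(1-\varepsilon)\,\ell_{s,t}(n).
\]
By the strong Markov property at $\sigma$,
\[
\E{A^{n,+}_{s,t}\mathbf 1_B}=\E{u(\sigma,K+1)\mathbf 1_{B\cap\{\sigma\le t\}}}\le\frac{\ell_{s,t}(K)\,\ell_{s,t}(n)}{\eta}.
\]
Since $\ell_{s,t}(n)\to\Lambda^+_{s,t}$, this and \eqref{eq:first} prove (iv).
\end{proof}

\end{document}
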